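\documentclass[aps,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\begin{document}

\title{Strong Dipole Coupling of Holographic Fermions in the Charged Gauss-Bonnet AdS Black Hole: Exact Laws for the Gap and Surviving Fermi Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the massless holographic fermion with dipole coupling $p$ in the extremal charged Gauss-Bonnet $AdS_d$ black hole. We prove that the density of states has a positive floor, uniform in frequency, at every $p$. At large $p$ the weight inside the gap falls as $e^{-2\sqrt2Sp}$ with an explicit action $S(d,\alpha)$, and the gap width grows as $p^{1/(d-2)}$. A larger Gauss-Bonnet factor makes the gap wider but shallower. We also show that Fermi surfaces survive an arbitrarily strong dipole coupling when the fermion charge exceeds $\sqrt{(d-1)(d-2)/2}$, and disappear when it is smaller. Their number, momenta and scaling exponents at large $p$ are found in closed form.
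\end{abstract}
\maketitle

\section{Introduction}

The AdS/CFT correspondence \cite{AdS} turns the two-point function of a strongly coupled fermion at finite density into a Dirac equation outside a charged black hole. Fermi surfaces were found in this way \cite{FS}, and their excitations were traced to the $AdS_2$ region near the extremal horizon \cite{FLMV}.

A dipole coupling $p$ between the bulk fermion and the gauge field changes this picture. It was observed in \cite{ELP,ELLP} that increasing $p$ removes the Fermi surface and then opens a gap resembling that of a Mott insulator. Guarrera and McGreevy \cite{GM} pointed out that this interpretation rests on the numerical smallness of the weight in the log-oscillatory regime. They also saw Fermi surface branches move to larger charge as the coupling grows, and a competition between charge and dipole coupling was noticed in \cite{LZ}. Later work related the gap to zeros of the Green function \cite{Alsup,VP,Kogel} and classified it numerically as soft and asymmetric \cite{Ghorai}. A recent computation in a dilatonic background did not resolve a hard gap either \cite{LH}.

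Higher curvature corrections were included in \cite{Wu} at $p=0$, and by Kuang, Wang and Wu \cite{KWW} at $p\neq0$. The latter authors found numerically that the onset of the gap, its width and the Fermi momentum depend on the dimension $d$ and the Gauss-Bonnet factor $\alpha$. They defined the onset by a small threshold on the density of states, and left open an analytic relation between the critical coupling and $d$. To our knowledge no formula is known for the depth or the width of the gap, even in Einstein gravity. Nor is it known whether a large enough $p$ always removes the Fermi surfaces.

In this paper we answer these questions for the massless fermion at zero temperature, in every dimension and for every $\alpha<1/4$. The depth and onset of the gap are given by (\ref{floor}), (\ref{depth}) and (\ref{onset}), its width by (\ref{width}), and the Fermi surfaces by (\ref{kF}). All of these are proved from the Dirac equation, without numerical input.

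In section II we put the bulk equation into a convenient form and derive two estimates. In section III we obtain the laws for the gap and the Fermi surfaces. Their dependence on $d$ and $\alpha$ is worked out in section IV, and section V contains the conclusions.

\section{Equations of motion in the bulk}

We use the action and normalizations of \cite{KWW}, with fermion mass $m=0$, charge $q>0$ and horizon radius $r_+=1$. Let $d\ge4$ and $\alpha<1/4$, with $\alpha=0$ for $d=4$, and write
\begin{equation}
n=d-3,\qquad c=\sqrt{(d-1)(d-2)},\qquad u=1-r^{-n},\qquad L^2\equiv L_{\rm eff}^2=\tfrac12\big(1+\sqrt{1-4\alpha}\big).
\end{equation}
The extremal black hole \cite{GB} has the metric $-fdt^2+dr^2/f+r^2d\vec x^{\,2}/L^2$ and gauge field $A_t=\mu u$, where $\mu=\sqrt2c/n$ and
\begin{equation}\label{bg}
f=r^2\psi,\qquad \psi=\frac{2h}{1+\sqrt{1-4\alpha h}},\qquad \frac{dh}{dr}=\frac{2c^2}{n}\,\frac{u}{r^{n+3}},\qquad h(1)=0 .
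\end{equation}
Thus $h$ rises from $0$ to $1$, $\psi-\alpha\psi^2=h$, $\psi(\infty)=L^{-2}$, and $\psi\simeq c^2(r-1)^2$ at the horizon. The Green functions are $G_{II}=\xi_I(\infty)$, where
\begin{equation}\label{flow}
\sqrt f\,\partial_r\xi_I=\Big[v_-+(-1)^I\frac{kL}{r}\Big]+\Big[v_+-(-1)^I\frac{kL}{r}\Big]\xi_I^2,\qquad
v_\pm=\frac{\omega+q\mu u}{\sqrt f}\pm\frac{np\mu}{r^{n+1}} .
\end{equation}
Since $G_{11}(\omega,k)=G_{22}(\omega,-k)$, we keep only $G\equiv G_{22}$. The density of states is $A(\omega)=2\int dk\,\im G(\omega,k)$.

We introduce the parameters and the radial coordinate
\begin{equation}
P=\sqrt2\,p,\qquad a=\frac{\sqrt2\,q}{c},\qquad \kappa=\frac{kL}{c}-P,\qquad s=-c\int_r^\infty\frac{dr}{r^2\sqrt\psi}\in(-\infty,0].
\end{equation}
A prime will denote $d/ds$. Setting $\xi_2=(X+Y)/(X-Y)$, we find that (\ref{flow}) is the flow equation of
\begin{equation}\label{dirac}
X'=MX-EY,\qquad Y'=EX-MY,
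\end{equation}
\begin{equation}
M=\kappa+Pu,\qquad E=E_0+\omega W,\qquad E_0=\frac{a\,c\,u}{n\sqrt\psi},\qquad W=\frac1{c\sqrt\psi}.
\end{equation}
Below, $F\asymp F_1$ means that $F/F_1$ lies between positive constants. Constants may depend on $d$, $\alpha$ and $q$, but not on $p$ or $k$. Expanding at the horizon gives
\begin{equation}
u=\gamma e^s\big(1+O(e^s)\big),\quad u\asymp e^s,\quad W\asymp e^{-s},\quad W'=O(W),\quad |E_0-a|+|E_0'|=O(e^s),
\end{equation}
which defines $\gamma>0$. Also $u'\asymp e^s$ where $u\le3/4$, and $E_0$ has a positive infimum $E_-$ and a finite supremum $E_+$. The quantity that will control the gap is
\begin{equation}\label{S}
S(d,\alpha)=\int_{-\infty}^0u\,ds=c\int_1^\infty\frac{1-r^{3-d}}{r\sqrt{f(r)}}\,dr .
\end{equation}

Write $\Psi=(X,Y)$, $z=Y/X$ and $B=X(0)-Y(0)$. For real $\omega$ and $k$ the flux $J=\im(\bar XY)$ is conserved, and
\begin{equation}\label{ImG}
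z'=E(1+z^2)-2Mz,\qquad G=\frac{1+z(0)}{1-z(0)},\qquad \im G=\frac{2J}{|B|^2}\ge\frac{J}{|\Psi(0)|^2}.
\end{equation}
For $\omega\ne0$ the infalling condition is $z\to i$ at the horizon. For $\omega=0$ the condition of \cite{FLMV,KWW} becomes
\begin{equation}\label{bc}
\Psi\simeq e^{\nu s}\,(1,\,a/w),\qquad \kappa=\tfrac12(w+a^2/w),\qquad \nu=\tfrac12(w-a^2/w),
\end{equation}
so that $\nu^2=\kappa^2-a^2$ and $w=\kappa+\nu$. Real $\nu\ge0$ corresponds to $w\ge a$ or $-a\le w<0$, and a Fermi surface is a zero of $B$ with $\nu>0$. In the log-oscillatory regime $|\kappa|<a$ we have $w=\kappa-i\lambda$ with $\lambda=\sqrt{a^2-\kappa^2}$.

Two estimates will be used repeatedly. For the first, take a real Lipschitz function $\beta(s)$ with $|\beta|\le1/2$, and let $H=|\Psi|^2-2\beta\,\re(\bar XY)\asymp|\Psi|^2$. From (\ref{dirac}),
\[
H'=2(M-\beta E)(|X|^2-|Y|^2)-2\beta'\,\re(\bar XY).
\]
The Cauchy-Schwarz inequality gives $\sqrt{1-\beta^2}\,\big||X|^2-|Y|^2\big|\le H$. Therefore
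\begin{equation}\label{H}
|(\ln H)'|\le\frac{2|M-\beta E|}{\sqrt{1-\beta^2}}+2|\beta'| .
\end{equation}

The second estimate concerns real solutions with $E>0$. Their Pr\"ufer angle, defined by $z=\tan\varphi$, obeys $\varphi'=E-M\sin2\varphi$, and $B=0$ means $\varphi(0)=\pi/4$ modulo $\pi$. The angle crosses multiples of $\pi/2$ only upwards. Evaluating $\varphi'$ at the end points shows that $[0,\pi/12]$ is forward invariant where $M\ge2E$, and that $[-\pi/2,-5\pi/12]$ is forward invariant where $M\le-2E$. Now suppose that
\begin{equation}\label{wall}
M\le-2E\ \text{before an interval }Z,\qquad M\ge2E\ \text{after it},\qquad \int_Z(E+|M|)\,ds\le\frac{\pi}{12}.
\end{equation}
We allow $Z$ to be empty if $M\le-2E$ throughout. The angle changes by at most $\pi/12$ inside $Z$. Hence a solution starting in $[-\pi/2,-5\pi/12]$ satisfies
\begin{equation}\label{angle}
-\frac\pi2\le\varphi\le-\frac\pi3\ \text{ up to the end of }Z,\qquad -\frac\pi2\le\varphi\le\frac\pi{12}\ \text{ everywhere}.
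\end{equation}
In particular $B\neq0$.

\section{The gap and the Fermi surfaces at strong dipole coupling}

\subsection{Depth and onset of the gap}

We first show that the gap is never a true one. The flow (\ref{ImG}) acts by isometries on the hyperbolic upper half plane, and it moves the point $i$ with speed $2|M|$. The map $z\mapsto G$ is an isometry fixing $i$. At $\kappa=0$ the distance from $G$ to $i$ is therefore at most $2|P|S$, so
\begin{equation}\label{point}
\im G(\omega,k_0)\ge e^{-2\sqrt2S|p|},\qquad k_0=\sqrt2\,c\,p/L,
\end{equation}
for all real $\omega$ and $p$.

To integrate over momentum, take $|\kappa|\le E_-/(4\sqrt{1+|P|})$ and apply (\ref{H}) with
\[
\beta=\kappa\,\eta(E),\qquad \eta(E)=\frac{E}{\max(E^2,E_-^2/4)} .
\]
Then $M-\beta E=Pu+\kappa(1-E\eta)$. The last term vanishes unless $|E|<E_-/2$, which requires $E_-/2\le|\omega|W\le E_++E_-/2$. As $W\asymp e^{-s}$, this set has a length bounded independently of $\omega$. Next, $d\eta/dE=O(1/(1+E^2))$ gives
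\[
\beta'=O\Big(e^s+\frac{|\omega|W}{1+\omega^2W^2}\Big),
\]
whose integral is also bounded independently of $\omega$. Finally $(1-\beta^2)^{-1/2}\le1+1/(4+4|P|)$.

With $J=1$, the value of $H$ at the horizon is bounded. This includes $\omega=0$, since $|\kappa|\le a/4$. We obtain $|\Psi(0)|^2=O(e^{2|P|S})$, and (\ref{ImG}) gives
\begin{equation}\label{floor}
A(\omega)\ge C\,(1+|p|)^{-1/2}\,e^{-2\sqrt2S|p|}\qquad\text{for all real }\omega\text{ and }p,
\end{equation}
where $C>0$ depends only on $d$, $\alpha$ and $q$.

The exponent in (\ref{floor}) is exact. We shall prove that for every fixed $\omega>0$
\begin{equation}\label{depth}
\ln A(\omega)=-2\sqrt2\,S\,p+O(p^{3/4}\ln p),\qquad p\to+\infty .
\end{equation}
Only the upper bound remains. In its proof constants may depend on $\omega$, and we choose $b\geq 1$ such that $e^sE$ and $e^{-s}u$ lie in $[1/b,b]$ and $|E'|\le bE$.

Normalize the infalling solution by $J=1$. The real matrix with columns $\re\Psi$ and $\im\Psi$ has unit determinant, so its inverse has norm at most $|\Psi|$. A real solution $\Psi_r$ with $|\Psi_r(s_1)|=1$ is thus a combination of the columns with a coefficient vector of norm at most $|\Psi(s_1)|$. Its boundary value $B_r$ then satisfies $|B_r|\le|\Psi(s_1)||B|$, that is,
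\begin{equation}\label{test}
\im G\le 2|\Psi(s_1)|^2/B_r^2 .
\end{equation}

Put $N=\max(|\kappa|,P^{3/4})$ and $s_0=-\ln(2bN)$. For $s\le s_0$ we have $E\ge2N$, and (\ref{H}) with $\beta=\kappa/E$ gives $\ln|\Psi(s_0)|=O(P^{1/4})$. Beyond $s_0$ we use (\ref{H}) with $\beta=0$. To bound $B_r$ we note that $X>0$ and $z\le1/2$ imply
\begin{equation}\label{grow}
X'\ge(M-E)X,\qquad X-Y\ge X/2 .
\end{equation}
There are three ranges of momentum.

(i) Let $|\kappa|\le P^{3/4}$, and define $s_1$ by $u(s_1)=2P^{-1/4}$. Then $\ln|\Psi(s_1)|=O(P^{3/4}\ln P)$. On $[s_1,0]$ we have $M\ge P^{3/4}$ and $E=O(P^{1/4})$. The real solution starting from $(1,0)$ stays in $0\le\varphi\le\pi/12$, so (\ref{grow}) gives $\ln B_r\ge PS-O(P^{3/4}\ln P)$. Hence
\[
\ln\im G\le-2PS+O(P^{3/4}\ln P).
\]

(ii) Let $\kappa>P^{3/4}$ and $s_1=-\ln(|\kappa|/4b)$. Then $s_1-s_0$ is constant, $\ln|\Psi(s_1)|=O(|\kappa|)$, and $E\le|\kappa|/4$ on $[s_1,0]$. The same real solution gives
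\begin{equation}\label{Br}
\ln B_r\ge\int_{s_1}^0|M|\,ds-O(|\kappa|).
\end{equation}

(iii) Let $\kappa<-P^{3/4}$, with $s_1$ as in (ii), and start the real solution from $(0,-1)$. We show that (\ref{Br}) still holds. Let $E_*=O(1+P/|\kappa|)$ be the maximum of $E$ in the region $u\ge\min(|\kappa|/2P,1/2)$, and let $Z=\{|M|\le2E_*\}$. Outside that region $M\le-|\kappa|/2$. For large $P$ the interval $Z$ therefore lies inside it, and the first two conditions in (\ref{wall}) hold.

The integral in (\ref{wall}) is at most $3E_*|Z|$. If $|\kappa|\le P/2$, then $M'\asymp|\kappa|$ on $Z$, and $E_*|Z|=O(P^2/|\kappa|^3)=O(P^{-1/4})$. If $|\kappa|>P/2$, then $E_*=O(1)$, while on $Z$ we have $u\ge1/4$ and $u$ varies by $O(1/P)$. Thus $|Z|\to0$ by the uniform continuity of $s(u)$ on $[1/4,1]$. In both cases (\ref{angle}) applies.

Let $s_*$ be the zero of $M$, or $s_*=0$ if there is none. On $[s_1,s_*]$ the ratio $\vartheta=-X/Y$ lies in $[0,1]$, so
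\[
(\ln|Y|)'\ge|M|-E,\qquad \vartheta'=E(1+\vartheta^2)+2M\vartheta\ge E_--2|\kappa|\vartheta .
\]
Since $s_*-s_1\ge1$ for large $P$, we get $X(s_*)\ge{\rm const}\,|Y(s_*)|/|\kappa|$. From $s_*$ onwards (\ref{grow}) applies. As $\int_{s_1}^0E\,ds=O(|\kappa|)$, this proves (\ref{Br}).

In case (ii) the integral in (\ref{Br}) is $PS+\kappa\ln\kappa+O(\kappa)$. In case (iii), set $\ell=\ln\max(1,P/|\kappa|)\le\frac13\ln|\kappa|$. Then
\[
\int_{s_1}^0|M|\,ds\ge\int_{s_1}^0M\,ds-2\int_{s_1}^{-\ell}M\,ds= PS+|\kappa|\big(\ln|\kappa|-2\ell\big)+O(|\kappa|).
\]
In both cases (\ref{test}) gives $\im G\le e^{-2PS-|\kappa|}$ for large $P$. Integration over the three ranges completes the proof of (\ref{depth}).

Now define the onset $p_{cri}(\delta)$, in the manner of \cite{KWW}, as the smallest $p>0$ at which $A$ drops to a threshold $\delta$. We may use $A$ at any fixed $\omega>0$, or its infimum over all $\omega$. In either case (\ref{floor}) and (\ref{depth}) give
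\begin{equation}\label{onset}
p_{cri}(\delta)=\frac{\ln(1/\delta)}{2\sqrt2\,S(d,\alpha)}\,\big(1+o(1)\big),\qquad\delta\to0 .
\end{equation}
The onset thus diverges as the threshold is removed. What is intrinsic to the model is the slope $1/(2\sqrt2S)$.

\subsection{Width of the gap}

The bands that bound the gap are determined near the AdS boundary. We rescale
\begin{equation}\label{Lambda}
\Lambda=\Big(\frac{\sqrt2\,c\,p}{L^{2d-5}}\Big)^{\frac1{d-2}},\qquad \omega=-q\mu+\Lambda\varepsilon,\qquad k=\Lambda\chi,\qquad x=\Lambda\int_r^\infty\frac{dr}{f}.
\end{equation}
Equation (\ref{dirac}) becomes
\[
\partial_xX=U_PX+(\varepsilon-V_P)Y,\qquad \partial_xY=-(\varepsilon-V_P)X-U_PY,
\]
with $U_P=\sqrt\psi\,(cPr^{-n}/\Lambda-\chi L)$ and $V_P=q\mu r^{-n}/\Lambda$. At fixed $x$ we have $r\simeq\Lambda L^2/x$. Hence $V_P\to0$ and $U_P\to U=x^n-\chi$, locally uniformly, as $p\to+\infty$. The limit is the eigenvalue problem of the self-adjoint operator
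\begin{equation}\label{D}
D_\chi(X,Y)=\big(-(\partial_x+U)Y,\ (\partial_x-U)X\big),\qquad x\ge0,\qquad X(0)=Y(0),
\end{equation}
which contains neither $q$ nor $\alpha$.

Integration by parts gives
\[
\|D_\chi\Psi\|^2=\int_0^\infty\big[|\partial_x\Psi|^2+(U^2+\partial_xU)|X|^2+(U^2-\partial_xU)|Y|^2\big]dx .
\]
So the spectrum consists of discrete eigenvalues $\varepsilon_j(\chi)$, continuous in $\chi$, and all $|\varepsilon_j|\to\infty$ as $\chi\to-\infty$.

Zero is never an eigenvalue, because the decaying solution $(0,e^{-\int U})$ violates the boundary condition. For $\varepsilon>0$ we use (\ref{angle}) with $s=-x$, $E=\varepsilon$ and $M=-U$. The decaying solution lies in the sector $[-\pi/2,-5\pi/12]$ at large $x$, being a limit of solutions started there. The interval $Z=\{|U|\le2\varepsilon\}$ has length at most $(4\varepsilon)^{1/n}$. Thus (\ref{wall}) holds when $(4\varepsilon)^{1+1/n}\le\pi/9$, and
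\begin{equation}\label{epsd}
\varepsilon^*_d\equiv\inf_\chi\,\min\{\varepsilon_j(\chi):\varepsilon_j(\chi)>0\}\ge\tfrac14(\pi/9)^{n/(n+1)}>0 .
\end{equation}

As $\chi\to+\infty$, the function $(0,e^{-\int U})$ becomes a domain wall zero mode \cite{JR} far from the boundary. Cutting it off inside $0\le x\le1$ gives a trial state with $\|D_\chi\Psi\|/\|\Psi\|\to0$. Some eigenvalue therefore tends to zero, and by (\ref{epsd}) it is negative. By continuity, the closure of the union of all the bands is exactly $(-\infty,0]\cup[\varepsilon_d^*,\infty)$.

We now transfer this result to $A(\omega)$, using the following facts of Weyl theory for half-line Dirac systems \cite{Weyl}. The function $G$ is the Weyl function, and the spectral measure is $d\rho=\pi^{-1}\im G\,d\varepsilon$. (An atom at $\omega=0$ can occur only at the isolated Fermi momenta and does not affect integrals over $k$.) Locally uniform convergence of the coefficients implies convergence of the Weyl functions off the real axis, and hence vague convergence of $\rho$. Finally, if $\Phi_\varepsilon$ is the solution with $X(0)=Y(0)=1/\sqrt2$, then Parseval's identity reads
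\[
\int\Big|\int\Phi_\varepsilon\cdot F\,dx\Big|^2d\rho(\varepsilon)=\|F\|^2 .
\]

To integrate over $\chi$ we need a uniform bound. Fix a bounded interval $I$ of $\varepsilon$. For $|\chi|$ and $P$ above constants depending on $I$, we have $|U_P|\ge|\varepsilon-V_P|+|\chi|/2$ on $0\le x\le1$. If $U_P<0$, then $Y^2-X^2$ increases along $\Phi_\varepsilon$, so $|X|\le Y$ and $\partial_xY\ge|\chi|Y/2$. If $U_P>0$, the same holds with $X$ and $Y$ exchanged. Taking for $F$ the indicator of $[0,1]$ in the growing component gives
\[
\rho(I)\le2e^{-|\chi|/2}.
\]
For bounded $\chi$, the values $\rho(I)$ are bounded by the convergence of the Weyl functions. Dominated convergence now gives, for every continuous $g$ of compact support,
\begin{equation}\label{limit}
\lim_{p\to+\infty}\int d\varepsilon\,g(\varepsilon)\,\frac{A(-q\mu+\Lambda\varepsilon)}{\Lambda}=4\pi\sum_j\int d\chi\,|X_j(0;\chi)|^2\,g\big(\varepsilon_j(\chi)\big),
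\end{equation}
where $X_j$ belongs to the normalized eigenfunction of (\ref{D}).

No $X_j(0;\chi)$ vanishes, since the whole solution would then vanish. The limiting density of states therefore has exactly one gap, $0<\varepsilon<\varepsilon_d^*$. In this threshold-free sense the width is
\begin{equation}\label{width}
\Delta=\varepsilon_d^*\,\Lambda=\varepsilon_d^*\Big(\frac{\sqrt{2(d-1)(d-2)}\;p}{L_{\rm eff}^{2d-5}}\Big)^{\frac1{d-2}} .
\end{equation}
The lower edge stays at $\omega=o(\Lambda)$ while the upper edge moves away. This agrees with the asymmetry seen in \cite{Ghorai}.

\subsection{The log-oscillatory regime and the Fermi surfaces}

We now set $\omega=0$. Let $\tau=s+\ln(\gamma P)$, and normalize the solution (\ref{bc}) by $e^{-\nu\tau}\Psi\to(1,a/w)$. We shall prove that, as $p\to+\infty$,
\begin{equation}\label{B}
B(w)=(\gamma P)^{\kappa}e^{PS}\left[2^{\kappa-\nu}\,\frac{\Gamma(1+2\nu)}{\Gamma(1+w)}+o(1)\right],
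\end{equation}
locally uniformly in the complex domain $w\ne0$, $\re\nu>-1/2$.

Near the horizon, $V=e^{-\nu\tau}\Psi$ is the solution of
\[
V(\tau)=\begin{pmatrix}1\\a/w\end{pmatrix}+\int_{-\infty}^\tau e^{(K-\nu)(\tau-\sigma)}Q(\sigma)V(\sigma)\,d\sigma,\qquad
K=\begin{pmatrix}\kappa&-a\\a&-\kappa\end{pmatrix},\quad Q=\begin{pmatrix}Pu&a-E_0\\E_0-a&-Pu\end{pmatrix}.
\]
The eigenvalues of $K$ are $\pm\nu$. On a compact set of $w$ the kernel is therefore $O(e^{\theta(\tau-\sigma)})$ for some $\theta<1$, while $Q=O(e^\tau)$. The $j$-th term of the iteration is bounded by ${\rm const}\,({\rm const}\,e^\tau)^j/\prod_{i=1}^j(i-\theta)$. So $V$ is holomorphic in $w$.

Moreover $Q=e^\tau\sigma^3+O((e^\tau+e^{2\tau})/P)$. At fixed $\tau$ the solution thus converges to that of (\ref{dirac}) with $E=a$ and $M=\kappa+y$, where $y=e^\tau$. Eliminating $Y$ from this limiting system gives the Schr\"odinger equation of the Morse potential \cite{Morse},
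\[
X_\infty''=\big[y^2+(2\kappa+1)y+\nu^2\big]X_\infty,\qquad X_\infty=y^\nu e^{-y}\,{}_1F_1(1+w;1+2\nu;2y).
\]
The large argument behavior of ${}_1F_1$ shows that
\begin{equation}\label{kummer}
\lim_{y\to\infty}y^{-\kappa}e^{-y}X_\infty=2^{\kappa-\nu}\,\Gamma(1+2\nu)/\Gamma(1+w).
\end{equation}

To continue to the boundary, write $\Psi=e^{\Theta}(\tilde X,\tilde Y)$ with $\Theta=\kappa\tau+P\int_{-\infty}^su\,ds$. Then
\[
\tilde X'=-E_0\tilde Y,\qquad \tilde Y'=E_0\tilde X-2M\tilde Y .
\]
Choose a large $\tau_1$, independent of $P$, beyond which $Pu\ge2|\kappa|$. There $|\tilde Y|'\le E_+|\tilde X|-Pu|\tilde Y|$. Since $u$ increases, this implies
\[
\Big(\frac{|\tilde Y|}{Pu}\Big)'+|\tilde Y|\le\frac{E_+|\tilde X|}{Pu}.
\]
We integrate, use $Pu\asymp e^\tau$, and insert the result in the equation for $\tilde X$. For large $\tau_1$ this gives
\begin{equation}\label{outer}
\sup_{\tau\ge\tau_1}|\tilde X(\tau)-\tilde X(\tau_1)|\le{\rm const}\;e^{-\tau_1}\big(|\tilde X(\tau_1)|+|\tilde Y(\tau_1)|\big).
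\end{equation}
The inequality for $|\tilde Y|'$ then shows that $\tilde Y$ is bounded, and that its boundary value tends to zero as $P\to\infty$.

The same estimates hold for the limiting system. They show that its $(\tilde X,\tilde Y)$ stays bounded and that (\ref{kummer}) is locally uniform in $w$. We now send $P\to\infty$ and then $\tau_1\to\infty$ in (\ref{outer}). Since $e^\Theta=(\gamma P)^\kappa e^{PS}$ at the boundary, we arrive at (\ref{B}).

Consider first the log-oscillatory regime, with $a$ not an integer. Here $J=\lambda/a$, and $|\Gamma(1+2i\lambda)|^2=2\pi\lambda/\sinh2\pi\lambda$. From (\ref{ImG}) and (\ref{B}), uniformly in $|\kappa|<a$,
\begin{equation}\label{osc}
\im G(0,k)=\frac{\sinh2\pi\lambda}{\pi a}\,|\Gamma(1+\kappa+i\lambda)|^2\,(2\gamma P)^{-2\kappa}e^{-2PS}\,\big(1+o(1)\big).
\end{equation}
The momentum integral is dominated by the end point $\kappa=-a$, where $\lambda^2\simeq2a(\kappa+a)$. Laplace's method gives the total weight of this regime,
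\begin{equation}\label{A0}
A(0)=\frac cL\sqrt{\frac\pi a}\;\Gamma(1-a)^2\,\frac{(2\gamma P)^{2a}}{(\ln P)^{3/2}}\;e^{-2PS}\,\big(1+o(1)\big).
\end{equation}
This is the small weight to which \cite{GM} drew attention.

Next we count the Fermi surfaces. We must first exclude poles at large $|\kappa|$. Take a large constant $\kappa_0>4E_+$. For $\kappa\ge\kappa_0$ the angle starts at $\arctan(a/w)\in[0,\pi/12]$ and stays there, so $B\ne0$.

For $\kappa\le-\kappa_0$ the angle starts inside $[-\pi/2,-5\pi/12]$, and we take $Z=\{|M|\le2E_+\}$. As in case (iii) above, $|Z|=O(1/|\kappa|)$ when $|\kappa|\le P/2$, and $|Z|\to0$ uniformly otherwise. Hence (\ref{wall}) holds for large $\kappa_0$ and $P$, and again $B\ne0$.

The remaining range $a\le|\kappa|\le\kappa_0$ corresponds to a compact set of $w$. The limit function in (\ref{B}) has only the simple zeros $w=-1,-2,\dots$, and those with $\nu>0$ are $w=-j$ with $j<a$. By Hurwitz's theorem $B$ has exactly one zero near each of them, and it is real because $B$ is real on the real axis. If $a$ is not an integer, there are no other zeros in this range. Thus, for all sufficiently large $p$, there are exactly $\lfloor a\rfloor$ Fermi surfaces, with
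\begin{equation}\label{kF}
k_F^{(j)}=\frac{c}{L_{\rm eff}}\Big[\sqrt2\,p-\frac{a^2+j^2}{2j}\Big]+o(1),\qquad \nu_j=\frac{a^2-j^2}{2j}+o(1),\qquad j=1,\dots,\lfloor a\rfloor .
\end{equation}
For integer $a$ the argument still gives the surfaces with $j<a$. The critical charge is therefore
\begin{equation}\label{qc}
q_c=\sqrt{(d-1)(d-2)/2},\qquad a=q/q_c .
\end{equation}
At large $p$ there is no Fermi surface for $q<q_c$, and there is at least one for $q>q_c$. By the dispersion relation of \cite{FLMV}, the $j$-th surface is of Fermi liquid type if $a^2>j(j+1)$ and of non-Fermi liquid type if $a^2<j(j+1)$. A ladder of Fermi momenta fixed by the poles of a Gamma function was found earlier, for a minimally coupled fermion in a dilatonic black hole, in \cite{GR}.

The surviving poles are very weak. Differentiating (\ref{dirac}) gives $(X\partial_\kappa Y-Y\partial_\kappa X)'=-2XY$. The residue of $G$ in $\kappa$ is therefore
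\[
\frac{2X(0)}{\partial_\kappa B}=\frac{4}{(\partial_\kappa B)^2}\int_{-\infty}^0XY\,ds .
\]
The part of the integral with $\tau\le\tau_1$ is bounded by the near horizon solution. Beyond $\tau_1$ we may assume $M\ge2E_+$, so that $(Y^2-X^2)'\le-M|\Psi|^2$. Since $X(0)=Y(0)$, this gives $\int M|\Psi|^2ds\le|\Psi(\tau_1)|^2$ over that region, and the rest of the integral is bounded too. Differentiating the holomorphic limit (\ref{B}), we conclude that the residues are at most $e^{-2PS+O(\ln P)}$. They lie on the same exponential scale as the floor (\ref{floor}).

The survival of a Fermi surface can also be shown at finite coupling. Suppose that $E_0\ge a$ everywhere. We verify this in section IV for $\alpha\le0$ in every dimension, and for all $\alpha<1/4$ in $d=5$. Then
\begin{equation}\label{finite}
q\ge q_c\ \text{ and }\ p>q/c\quad\Longrightarrow\quad\text{there is at least one Fermi surface.}
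\end{equation}
To see this, take $\kappa=-a$ and $z_b=-1+2Pu/a$. We have $u'/u=ar^{1-n}/E_0\le1$. Using $a\ge1$,
\[
E_0(1+z_b^2)-2Mz_b\ge a(1+z_b)^2-2Puz_b=2Pu\ge z_b' .
\]
The difference $z-z_b$ vanishes at the horizon and obeys a linear differential inequality whose coefficient is $O(e^s)$ there. So $z\ge z_b$ unless $\varphi$ has already passed $\pi/2$. The condition $p>q/c$ means $z_b(0)>1$, and in either case $\varphi(0)>\pi/4$. On the other hand $\varphi(0)\le-5\pi/12$ as $\kappa\to-\infty$. By continuity $\varphi(0)=\pi/4$ for some $\kappa<-a$, which proves (\ref{finite}).

\section{Influences of the spacetime dimension and the Gauss-Bonnet factor}

\subsection{Einstein background in different dimensions}

Let $\alpha=0$, so that $\psi=h$. Integrating (\ref{bg}) in the variable $\theta=n\ln r$ gives
\begin{equation}\label{avg}
\frac{c^2u^2}{h}=\frac{n^2}{\langle e^{-2\theta/n}\rangle},
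\end{equation}
where the average is over $0<\theta<n\ln r$ with weight $e^{-\theta}(1-e^{-\theta})$. The right side increases with $r$ from $n^2$ to $c^2$. Hence $E_0\ge a$. Since $S=\int_1^\infty(cu/\sqrt h)\,dr/r^2$, we also get
\begin{equation}
d-3<S(d,0)<\sqrt{(d-1)(d-2)} .
\end{equation}

The right side of (\ref{avg}) also increases with $n$ at fixed $r$. Raising the upper limit of the average lowers the denominator. At a fixed upper limit, the logarithmic derivative in $n$ is $2(n-\bar\theta)/n^2$, where $\bar\theta$ is the mean of $\theta$ with the extra weight $e^{-2\theta/n}$. This mean is at most its value without an upper limit,
\[
\frac{n}{n+2}+\frac{n}{2n+2}<n .
\]
Therefore $S(d,0)$ increases strictly with $d$. By (\ref{onset}), at a small enough threshold the gap appears at weaker coupling in higher dimension, with a slope of order $1/d$. This is the analytic form of the trend found in \cite{KWW}.

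For $d=4$ we have $h=u^2(1+2/r+3/r^2)$, and for $d=5$ we have $h=u^2(3-2u)$. The integral (\ref{S}) is then elementary, and the results are listed in Table \ref{tab}.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|}\hline
$d$ & $S(d,0)$ & $\Lambda$ & $q_c$\\ \hline
4 & $\sqrt2\,\ln\dfrac{4+3\sqrt2}{1+\sqrt3}\approx1.562$ & $(2\sqrt3\,p)^{1/2}$ & $\sqrt3$\\ \hline
5 & $\sqrt6\,\ln(\sqrt2+\sqrt3)\approx2.808$ & $(2\sqrt6\,p)^{1/3}$ & $\sqrt6$\\ \hline
\end{tabular}
\caption{\label{tab}The action, the gap scale and the critical charge in Einstein gravity.}
\end{table}

For $d=4$ the constant in the width is known from another problem. In this case $-D_\chi$ is, after exchanging $X$ and $Y$, the Fourier fibre of the half-plane Dirac operator with unit magnetic field and infinite mass boundary condition. Barbaroux, Le Treust, Raymond and Stockmeyer \cite{BLRS} proved that this operator has spectrum $(-\infty,-a_0]\cup[0,\infty)$ with $0<a_0<\sqrt2$, and they computed $a_0\approx1.312$. So $\varepsilon_4^*=a_0$, and $\Delta\approx2.44\sqrt p$.

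\subsection{Gauss-Bonnet gravity}

By (\ref{bg}), $\psi(r)$ increases strictly with $\alpha$ at every $r>1$, while $L$ decreases. From (\ref{S}) and (\ref{width}),
\begin{equation}
\frac{\partial S}{\partial\alpha}<0,\qquad \frac{\Delta(\alpha)}{\Delta(0)}=\Big(\frac{2}{1+\sqrt{1-4\alpha}}\Big)^{\frac{2d-5}{2(d-2)}} .
\end{equation}
Thus a larger Gauss-Bonnet factor makes the gap wider and shallower. In $d=5$ the ratio of widths is $0.88$ at $\alpha=-0.19$ and $1.09$ at $\alpha=0.09$.

The widening agrees with \cite{KWW}, but the ordering of the onsets does not. With $\delta\approx10^{-9}$ to $10^{-8}$, that work reports $p_{cri}=2.09$, $2$ and $1.96$ for $\alpha=-0.19$, $0$ and $0.09$. According to (\ref{onset}), this order must reverse when $\delta$ is small enough and all momenta are included. Note that at $d=5$, $\alpha=0$ and $p=2$, the bound (\ref{point}) gives $\im G\ge1.2\times10^{-7}$ at $k_0\approx9.8$ for every $\omega$. A momentum integral that stops short of $k_0$ would miss this weight. We cannot tell whether this accounts for the difference, or whether that threshold is simply not yet in the asymptotic range.

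At large $p$ the Fermi momenta (\ref{kF}) depend on $\alpha$ only through the factor $1/L_{\rm eff}$, so they increase with $\alpha$. The critical charge and the limiting exponents $\nu_j$ do not depend on $\alpha$ at all.

It remains to check the condition $E_0\ge a$, that is $n^2\psi\le c^2u^2$, which was used in (\ref{finite}). For $\alpha\le0$ it follows from $\psi\le h$ and (\ref{avg}). For $d=5$ and $\alpha<1/4$, we use $\psi\le2h$ and $u(3-2u)^2\le2$ to get
\[
\psi=h+\alpha\psi^2\le h+h^2\le3u^2,
\]
as required. In the five dimensional model, a fermion with $q\ge\sqrt6$ therefore has a Fermi surface for every $p>q/\sqrt{12}$ and every $\alpha<1/4$.

\section{Conclusions and discussions}

We have derived the strong coupling behavior of the massless dipole coupled fermion in the extremal charged Gauss-Bonnet AdS black hole. The gap is a pseudogap at every finite $p$. Its depth is set by the action $S(d,\alpha)$, and a critical coupling defined by a threshold grows as the logarithm of the inverse threshold. Its width is set by the region near the boundary and grows as $p^{1/(d-2)}$. Since depth and width come from different parts of the geometry, the Gauss-Bonnet factor can move them in opposite directions.

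The removal of the Fermi surface, seen in \cite{ELLP,KWW} at $q=1$, is a property of small charge. Above $q_c$ there are Fermi surfaces at arbitrarily strong coupling. They have exponentially small residues and lie inside the pseudogap, so a small spectral weight does not by itself signal their absence.

The results (\ref{point}), (\ref{floor}) and (\ref{finite}) hold at finite coupling. The other laws are asymptotic, and we have not estimated how large $p$ must be for them to become accurate. We have not determined the exact exponent of $A(\omega)$ for $-q\mu<\omega<0$, nor a closed form of $\varepsilon_d^*$ for $d\ge5$. It would also be interesting to include a fermion mass and a small temperature, and to see whether the surviving Fermi surfaces can be detected in quantum oscillations.

\end{document}
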